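# M-ideals of operators on subspaces of $L_p$ and on uniformly convex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all M-ideals in $L(X)$ for every real or complex infinite-dimensional subspace $X$ of $L_p[0,1]$, $2\le p<\infty$. This proves a conjecture of Kalton and Werner in that range. We also answer their two questions on uniformly convex spaces. For such a space $X$, every M-ideal in $L(X)$ is a two-sided ideal. Even for separable $X$, there can be a nontrivial M-ideal other than the compact operators.

## 1. Introduction

Scalars are real or complex. A closed subspace $J$ of a Banach space $Z$ is an *M-ideal* if $Z^*=J^\perp\oplus_1W$ for some subspace $W$. It is *nontrivial* if $0\ne J\ne Z$. We write $L(X)$ and $K(X)$ for the bounded and the compact operators on $X$, $B_X$ for the unit ball, and $L_p=L_p[0,1]$.

### Previous results

Cho and Johnson [CJ] proved that M-ideals in $L(X)$ are left ideals if $X$ is uniformly convex, and two-sided ideals if $X^*$ is uniformly convex as well. Flinn [F] showed that $K(\ell_p)$ is the only nontrivial M-ideal in $L(\ell_p)$.

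For complex scalars and $1<p,q<\infty$, Kalton and Werner [KW1] proved that $L(L_p)$ has no nontrivial M-ideals when $p\neq2$, and that the compact operators form the only one in $L(\ell_p(\ell_q^n))$. They also treated spaces isomorphic to subspaces of $\ell_p$. In [KW2] they characterized the separable spaces for which $K(X)$ itself is an M-ideal.

Johnson and Schechtman [JS] later showed that $K(L_p)$ is the only nontrivial closed ideal of $L(L_p)$ with a left approximate identity. Combined with standard M-ideal theory, this also gives the real case of the theorem on $L_p$. Their proof uses the Haar and Walsh systems and does not apply to general subspaces.

The paper [KW1] ends with the following problems. I know of no earlier solution to any of them.

1. Is $K(X)$ the only candidate for a nontrivial M-ideal when $X$ is a subspace of $L_p$? Kalton and Werner conjectured that it is.
2. Is every M-ideal in $L(X)$ two-sided when $X$ is uniformly convex?
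3. Is there a uniformly convex $X$ with a nontrivial M-ideal $J\neq K(X)$ in $L(X)$?

Nonseparable Hilbert spaces answer the third question trivially, so it concerns separable spaces.

### New results

**Theorem A.** *Let $2<p<\infty$ and let $X$ be an infinite-dimensional closed subspace of $L_p$. Then $K(X)$ is the only possible nontrivial M-ideal in $L(X)$. It is an M-ideal if and only if one of the following holds:*

- *$X$ is isometric to $\ell_2$;*
- *$X$ has the metric compact approximation property and contains no isomorphic copy of $\ell_2$.*

The case $p=2$ is included, since $\ell_2$ embeds isometrically in $L_4$. By taking adjoints, the first assertion also holds for all quotients of $L_p$, $1<p\le2$. The choice $X=L_p$, together with duality, recovers the main theorem of [KW1] for all $p\ne2$. Problem 1 for *subspaces* of $L_p$ with $1<p<2$ is not settled here.

**Theorem B.** *Let $X$ be uniformly convex or uniformly smooth. Every M-ideal $J$ in $L(X)$ is a two-sided ideal. Moreover, there is a net $(H_\gamma)$ in $B_J$ such that, for all $S\in B_J$,*
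$$\|H_\gamma S-S\|\to0,\qquad \|SH_\gamma-S\|\to0,\qquad \limsup\|S+I-H_\gamma\|\le1 .$$

**Theorem C.** *Let $1<a<r<b<\infty$. There is a uniformly convex and uniformly smooth space $E$ with a 1-unconditional basis, which is $a$-convex and $b$-concave, such that all operators $\ell_r\to E$ and $E\to\ell_r$ are compact. For $X=E\oplus_r\ell_r$ there is an M-ideal $J$ with $K(X)\subsetneq J\subsetneq L(X)$.*

A nonreflexive space for which all operators to and from $\ell_2$ are compact appears in [P]. Taking $a=2$ and $b=p$ shows that Theorem A does not extend to 2-convex, $p$-concave lattices.

Our last result extends the theorem of [KW1] on $\ell_p(\ell_q^n)$ to real scalars and to more general sums. Here $\mathbb K$ is the scalar field.

**Theorem D.** *Let $1<p\ne q<\infty$, let $F_n$ be finite-dimensional spaces, and suppose that $X=\big(\bigoplus_n(\mathbb K\oplus_qF_n)\big)_p$ is uniformly convex. Then $K(X)$ is the unique nontrivial M-ideal in $L(X)$.*

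## 2. M-ideals are two-sided

**Proof of Theorem B.** For reflexive $X$, the map $T\mapsto T^*$ is an isometric anti-isomorphism of $L(X)$ onto $L(X^*)$. We may therefore assume that $X$ is uniformly convex. Put $\mathcal A=L(X)$.

*Step 1: a representation of $\mathcal A^{**}$, following Daws [Daw].* Consider the functionals $T\mapsto\sum f_k(Tx_k)$, with $(x_k)$ and $(f_k)$ in the unit balls of $\ell_2(X)$ and $\ell_2(X^*)$. They form an absolutely convex norming set, so they are weak\*-dense in $B_{\mathcal A^*}$.

Take an ultrafilter $\mathcal U$ refining the order filter on the pairs $(F,\varepsilon)$, where $F\subset\mathcal A$ is finite and $\varepsilon>0$. The ultrapower $Y=(\ell_2(X))_{\mathcal U}$ is uniformly convex, because $\ell_2(X)$ is [Day]. The algebra $\mathcal A$ acts on $Y$ coordinatewise. Every member of $B_{\mathcal A^*}$ now has the form $T\mapsto y^*(Ty)$ with $\|y\|,\|y^*\|\le1$.

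Thus the natural map $Y\widehat\otimes_\pi Y^*\to\mathcal A^*$ is a metric surjection. Its adjoint is a weak\*-continuous isometry of $\mathcal A^{**}$ onto the weak\* closure $\mathcal B$ of $\mathcal A$ in $L(Y)$. Since $Y$ is reflexive, multiplication in $L(Y)$ is separately weak\*-continuous. Hence $\mathcal B$ is a unital algebra. Identifying it with $\mathcal A^{**}$, we have
$$\mathcal B=\mathcal M\oplus_\infty\mathcal M',\qquad \mathcal M=J^{\perp\perp}.$$

*Step 2: both summands are left ideals (compare [CJ]).* Let $S\in\mathcal M$ and $T\in\mathcal B$ be contractions. Suppose the $\mathcal M'$-component of $TS$ is $\lambda R$, with $\lambda>0$ and $\|R\|=1$. Then $\|R\pm S\|\le1$. By uniform convexity there is $\delta>0$ such that $\|Ry\|\le1-\delta$ whenever $y\in B_Y$ and $\|Sy\|\ge\lambda/2$. Treating the cases $\|Sy\|\ge\lambda/2$ and $\|Sy\|<\lambda/2$ separately gives
$$\|R+\delta TS\|\le1+\delta\lambda/2 .$$
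But the $\mathcal M'$-component of this operator has norm $1+\delta\lambda$, a contradiction. So $\mathcal M$ is a left ideal, and by symmetry so is $\mathcal M'$.

Write $I=z+z'$ with $z\in\mathcal M$ and $z'\in\mathcal M'$. Then the components of any $T\in\mathcal B$ are $Tz$ and $Tz'$. In particular, $z$ and $z'$ are complementary contractive projections.

*Step 3: $z$ is central.* Suppose $U=zTz'$ has norm one. Since $U\in\mathcal M'$, we have $\|z+U\|\le1$. Choose $y_k=z'y_k\in B_Y$ such that $x_k=Uy_k$ satisfies $\|x_k\|\to1$. Then
$$(z+U)(x_k+y_k)=2x_k,\qquad z(x_k-y_k)=x_k .$$
Hence $\|x_k+y_k\|\to2$ while $\liminf\|x_k-y_k\|\ge1$. This contradicts uniform convexity. So $z\mathcal Bz'=0$, and by symmetry $z'\mathcal Bz=0$. Thus $z$ is central, and $J=\mathcal A\cap\mathcal Bz$ is two-sided.

*Step 4: the net.* For finite $F\subset B_J$, consider the convex set of tuples
$$(HS-S,\ SH-S,\ S+I-H-W_S)_{S\in F},\qquad H\in B_J,\ W_S\in B_{\mathcal A}.$$
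Since $\|S+z'\|\le1$, Goldstine's theorem lets us send $H\to z$ and $W_S\to S+z'$ in the weak\* topology. So $0$ lies in the weak closure of this set, and therefore in its norm closure. ∎

**Lemma 2.1.** *Let $X$ be uniformly convex and let $J$ be a nontrivial M-ideal in $L(X)$.*

(a) *$K(X)\subset J$.*

(b) *There is a net $(y_\alpha)$ of unit vectors with $\|Sy_\alpha\|\to0$ for every $S\in J$. We call any such net a null net.*

(c) *If $(y_\alpha)$ is a null net, $S\in B_J$ and $R\in J$, then*
$$\|y_\alpha+Su\|\le\|y_\alpha+u\|+o(1)\quad\text{uniformly for }u\in R(B_X).$$

(d) *Let $1<t<\infty$, and let $j:\ell_t\to X$ and $P:X\to\ell_t$ satisfy $Pj=I$. If $Sj$ or $PS$ is noncompact for some $S\in J$, then $J$ contains every operator on $X$ that factors through $\ell_t$.*

Part (c) is related to Kalton's property (M). The idea of (d) appears in [JS].

**Proof.** (a) The nonzero ideal $J$ contains the rank-one operators, so $H_\gamma\to I$ strongly. Hence $H_\gamma K\to K$ in norm for every compact $K$.

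(b) No $H_\gamma$ is invertible, so $\|I-H_\gamma\|\ge1$. Choose $x_\gamma\in B_X$ with $\|(I-H_\gamma)x_\gamma\|\ge1/2$, and normalize $(I-H_\gamma)x_\gamma$.

(c) Given $\varepsilon>0$, choose $H\in J$ with $\|HR-R\|\le\varepsilon$ and $\|S+I-H\|\le1+\varepsilon$. Then use the identity
$$(S+I-H)(y_\alpha+u)=y_\alpha+Su+(S-H)y_\alpha+(u-Hu).$$

(d) Since $SjP$ and $jPS$ belong to $J$, we have $Sj(PH_\gamma j)\to Sj$ and $(PH_\gamma j)PS\to PS$ in norm. So some $PH_\gamma j$ is noncompact. The identity of $\ell_t$ factors through every noncompact operator on $\ell_t$ [LT, I, proof of 2.c.3]. It therefore factors through $H_\gamma\in J$. ∎

We shall use the three-ball criterion [HWW, I.2.2]. It says that $J$ is an M-ideal in $Z$ if and only if, for all $T\in B_Z$, $S_1,S_2,S_3\in B_J$ and $\varepsilon>0$, some $S\in J$ satisfies $\|T+S_i-S\|\le1+\varepsilon$ for $i=1,2,3$.

**Lemma 2.2.** *Let $Q_n$ be projections on $X$ with $X=\ker Q_n\oplus_rQ_nX$. Let $J\subset L(X)$ be a closed subspace containing $T-Q_nTQ_n$ for all $T$ and $n$. If $\|Q_nS\|+\|SQ_n\|\to0$ for every $S\in J$, then $J$ is an M-ideal.*

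**Proof.** Take $S=T-Q_nTQ_n$. Then $T+S_i-S$ differs by $o(1)$ from the block-diagonal contraction $(I-Q_n)S_i(I-Q_n)+Q_nTQ_n$. ∎

**Proof of Theorem D.** Lemma 2.2, applied to the tail projections, gives the known fact that $K(X)$ is an M-ideal.

Suppose $J$ is another nontrivial M-ideal. It contains a noncompact operator, which is bounded away from zero on some normalized block sequence. Such a sequence spans a complemented copy of $\ell_p$. By Lemma 2.1(d), $J$ contains all operators that factor through $\ell_p$.

Let $j:\ell_p\to X$ and $P:X\to\ell_p$ be the inclusion and projection associated with the summands $\mathbb K$. For a null net we have $Py_\alpha\to0$. After a perturbation we may assume $Py_\alpha=0$. Let $c_\alpha\in\ell_p$ be the sequence of the norms of the blocks of $y_\alpha$. Then $\|y_\alpha+jc_\alpha\|=2^{1/q}$.

Fix $N$. For $1\le i\le N$, let $U_i$ be the isometry $e_n\mapsto e_{Nn+i}$ of $\ell_p$, and let $W_i$ be a contractive left inverse. Apply Lemma 2.1(c) with $R=jP$, first to $S=jU_iP$ and then to $S=jW_iP$. This gives
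$$\|y_\alpha+jU_ic_\alpha\|\to2^{1/q}\qquad(1\le i\le N).$$
For each $\alpha$ there is an $i$ such that the part of $y_\alpha$ in the blocks $Nn+i$, $n\ge1$, has norm at most $N^{-1/p}$. For this $i$, the displayed norm is within $2N^{-1/p}$ of $2^{1/p}$. Letting $N\to\infty$ gives $p=q$, a contradiction. ∎

## 3. Subspaces of $L_p$

Fix $2<p<\infty$ and a closed subspace $X\subset L_p$. Put $s=p/2$ and write $\|\cdot\|=\|\cdot\|_p$. The letter $C$ denotes constants that depend only on $p$. Let $E_k$ be the conditional expectation onto the $k$-th dyadic algebra $\mathcal F_k$.

For martingale differences $(d_n)$ with respect to a filtration $(\mathcal G_n)$, Burkholder's inequalities [B] give
$$\Big(\sum\|d_n\|^p\Big)^{1/p}\le\Big\|\sum|d_n|^2\Big\|_s^{1/2}\le C\Big\|\sum d_n\Big\|,\tag{1}$$
$$\Big\|\sum d_n\Big\|\le C\Big\|\sum \mathbb E(|d_n|^2\mid\mathcal G_{n-1})\Big\|_s^{1/2}+C\Big(\sum\|d_n\|^p\Big)^{1/p}.\tag{2}$$
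In particular, $\|\sum d_n\|\le C(\sum\|d_n\|^2)^{1/2}$.

We also need two elementary scalar inequalities:
$$|\xi+\zeta|^p\le|\xi|^p+p|\xi|^{p-2}\operatorname{Re}(\bar\xi\zeta)+C|\xi|^{p-2}|\zeta|^2+C|\zeta|^p,\tag{3}$$
$$\tfrac12\big(|\xi+\zeta|^p+|\xi-\zeta|^p\big)\ge(|\xi|^2+|\zeta|^2)^s\ge|\xi|^p+s|\xi|^{p-2}|\zeta|^2.\tag{4}$$

Finally, we use the Kadec–Pełczyński theorem [KP]. Every seminormalized weakly null sequence in $L_p$ has a subsequence with complemented span. This subsequence can be taken equivalent to the basis of $\ell_p$ if the $L_2$-norms tend to zero, and to the basis of $\ell_2$ otherwise. A subspace of $L_p$ with no complemented copy of $\ell_p$ is isomorphic to a Hilbert space.

### A dichotomy for unit vectors

Let $V\subset B_{L_s}$ be the set of weak limits of $|x_i|^2$, where $(x_i)$ ranges over the weakly null sequences in $B_X$. Its elements are nonnegative, and $tV\subset V$ for $0\le t\le1$. Define
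$$\omega(y)=\sup_{v\in V}\int|y|^{p-2}v .$$

**Proposition 3.1.** *There are an operator $G:X\to\ell_p$ and a constant $c>0$ such that $\|Gy\|^p+\omega(y)\ge c$ for every unit vector $y\in X$.*

We shall prove Theorem A by showing that both terms tend to zero along a null net. The proposition needs two lemmas.

**Lemma 3.2.** *If $\lambda_n\ge0$ and $v_n\in\lambda_n^2V$ for $1\le n\le N$, and $v=\sum v_n$, then*
$$v\in C\Big(\|v\|_s+\big(\textstyle\sum\lambda_n^p\big)^{2/p}\Big)V.$$

**Proof.** Fix $i$ and put $l_0=i$. Choose successively $x_n\in\lambda_nB_X$ and $l_n>l_{n-1}$ so that $d_n=(E_{l_n}-E_{l_{n-1}})x_n$ satisfies
$$\|x_n-d_n\|<1/i,\qquad\|E_{l_{n-1}}(|d_n|^2-v_n)\|_s<1/i .$$
To do so, take $x_n$ far out in a sequence defining $v_n$, and then take $l_n$ large.

Put $x^{(i)}=\sum x_n$. Since $E_lv_n\to v_n$ as $l\to\infty$, inequality (2) gives
$$\limsup_i\|x^{(i)}\|\le C\|v\|_s^{1/2}+C\big(\textstyle\sum\lambda_n^p\big)^{1/p}.$$
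Also $E_i\sum d_n=0$, and $E_i|\sum d_n|^2=\sum E_i|d_n|^2$ is within $N/i$ of $E_iv$. Hence $x^{(i)}\to0$ weakly and $|x^{(i)}|^2\to v$ weakly. ∎

**Lemma 3.3.** *Let $m\ge0$.*

(a) *For each $\theta>0$ there is $M>m$ such that every $y\in B_X$ has some $k\in[m,M]$ with $\operatorname{dist}(E_ky,X)\le\theta$.*

(b) *For each $\varepsilon>0$ there are $M>m$ and $\theta>0$ with the following property. If $d\in L_p$, $\|d\|\le2$, $E_Md=0$ and $\operatorname{dist}(d,X)\le\theta$, then some $v\in\|d\|^2V$ satisfies*
$$\|E_m(|d|^2-v)\|_s\le\varepsilon,\qquad\sup_{l\ge M}\|v-E_lv\|_s\le\varepsilon .$$

Part (a) is a form of Johnson's blocking technique [J].

**Proof.** (a) Otherwise take counterexamples $y_M$ for $M\to\infty$. A subsequence converges weakly to some $y\in X$. Fix $k\ge m$ with $\|E_ky-y\|<\theta$. Along the subsequence, $E_ky_M\to E_ky$ in norm, a contradiction.

(b) Otherwise take counterexamples $d_i$ for $M=i$ and $\theta=1/i$. They are weakly null, and their distance to $X$ tends to zero. Along a subsequence, $\|d_i\|\to\lambda$ and $|d_i|^2\to\lambda^2v'$ weakly for some $v'\in V$. Then $v=\|d_i\|^2v'$ works for large $i$, a contradiction. ∎

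**Proof of Proposition 3.1.** Fix $\varepsilon\in(0,1)$, to be specified at the end, and put $m_0=0$. For $n\ge1$, apply Lemma 3.3(b) with $m_{n-1}$ and $2^{-n}\varepsilon$ to obtain $M_n$ and $\theta_n$. We may take $(\theta_n)$ decreasing. Choose $m_n\ge M_n$. If $n\ge2$, also take $m_n$ so large that Lemma 3.3(a) holds on $[m_{n-1},m_n]$ with $\theta_{n-1}/2$.

Define
$$Gy=\big(E_{m_1}y,\ (E_{m_2}-E_{m_1})y,\ (E_{m_3}-E_{m_2})y,\dots\big)\in\Big(\bigoplus_{n\ge1}L_p(\mathcal F_{m_n})\Big)_p\cong\ell_p .$$
This operator is bounded by (1).

Let $y\in X$ be a unit vector. For $n\ge1$ choose $k_n\in[m_n,m_{n+1}]$ such that $y_n=E_{k_n}y$ is within $\theta_n/2$ of $X$. Put
$$y_n=0\ \ (n\le0),\qquad d_n=y_{n+1}-y_n,\qquad\beta=\sum_n\|d_n\|^p .$$
Each $d_n$ is the image of the sum of two consecutive coordinates of $Gy$ under an operator of norm at most 2. Therefore
$$\beta\le C\|Gy\|^p\le C.$$

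For $n\ge1$, Lemma 3.3(b) applies to $d_n$. It gives $v_n\in\|d_n\|^2V$ such that $w_n=E_{m_n}v_n\ge0$ satisfies
$$\|w_n\|_s\le\|d_n\|^2,\qquad\|v_n-w_n\|_s\le2^{-n}\varepsilon,\qquad\|E_{m_{n-1}}(|d_n|^2-w_n)\|_s\le2^{-n}\varepsilon.\tag{5}$$

*Step 1: the sum $w=\sum_{n\ge1}w_n$ is bounded in $L_s$.* Let $\sigma_N=\sum_{n=1}^Nw_n$. The function $\sigma_{n-1}$ is $\mathcal F_{m_{n-1}}$-measurable. For $\xi,\zeta\ge0$ we have $(\xi+\zeta)^s\le\xi^s+C\xi^{s-1}\zeta+C\zeta^s$. Using this, then (5) and Hölder's inequality, we get
$$\|\sigma_N\|_s^s\le C\sum_{n=1}^N\int\sigma_{n-1}^{s-1}w_n+C\beta\le C\|\sigma_N\|_s^{s-1}\Big(\Big\|\sum|d_n|^2\Big\|_s+\varepsilon\Big)+C\beta .$$
By (1), it follows that $\|w\|_s\le C$. Lemma 3.2 now puts every partial sum of $\sum v_n$ in $CV$. Consequently
$$\int|y|^{p-2}w\le C\omega(y)+\varepsilon.\tag{6}$$

*Step 2: expansion of $\|y\|^p$.* Apply (3) to $y_n+d_n$, integrate and sum over $n\geq0$. The linear terms vanish, so
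$$1\le C\sum_{n\ge1}\int|y_n|^{p-2}|d_n|^2+C\beta .$$
We have
$$|y_n|^{p-2}\le C\big(|y_{n-2}|^{p-2}+|d_{n-2}|^{p-2}+|d_{n-1}|^{p-2}\big),$$
and the same holds with $y_n$ and $y_{n-2}$ interchanged. By Hölder's inequality, $\sum_n\|d_{n-i}\|^{p-2}\|d_n\|^2\le\beta$ for $i=1,2$.

We may therefore replace $y_n$ by $y_{n-2}$, at the cost of changing $C$. Since $y_{n-2}$ is $\mathcal F_{m_{n-1}}$-measurable, (5) then lets us replace $|d_n|^2$ by $w_n$. Finally we replace $y_{n-2}$ by $y_n$ again. The result is
$$1\le C\sum_{n\ge1}\int|y_n|^{p-2}w_n+C\beta+C\varepsilon.\tag{7}$$

*Step 3: passing from $y_n$ to $y$.* Put $h=\sup_k(E_k|y|^2)^{1/2}$. Doob's inequality gives $\|h\|\le C$. For every $\eta>0$ there is a constant $C_\eta$, depending only on $p$ and $\eta$, such that
$$|E_ky|^{p-2}\le C_\eta E_k|y|^{p-2}+\eta h^{p-2}.\tag{8}$$
For $p\ge3$ this is Jensen's inequality. For $p<3$, define $\vartheta\in(0,1)$ by $1=\vartheta/(p-2)+(1-\vartheta)/2$. Hölder's inequality on each atom gives
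$$|E_ky|^{p-2}\le(E_k|y|^{p-2})^{\vartheta}(h^{p-2})^{1-\vartheta},$$
and Young's inequality yields (8).

Each $w_n$ is $\mathcal F_{k_n}$-measurable, and $\int h^{p-2}w\le C$. Thus (6), (7) and (8) give
$$1\le CC_\eta\big(\omega(y)+\varepsilon\big)+C\eta+C\|Gy\|^p+C\varepsilon .$$
The constants do not depend on $y$ or $\varepsilon$. Choosing first $\eta$ and then $\varepsilon$ small finishes the proof. ∎

### Proof of Theorem A

Suppose that $J\ne K(X)$ is a nontrivial M-ideal, and let $(y_\alpha)$ be a null net.

*Claim. If $t\in\{2,p\}$ and $X$ contains a complemented copy of $\ell_t$, then $J$ contains all operators that factor through $\ell_t$.*

By Lemma 2.1(a), some $S\in J$ is noncompact. It is bounded away from zero on a normalized weakly null sequence. By [KP] and Lemma 2.1(d), $J$ contains all $\ell_t$-factorable operators for at least one $t\in\{2,p\}$ such that $\ell_t$ is complemented in $X$.

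Suppose both spaces are complemented in $X$, with $P_tj_t=I_{\ell_t}$ for $t=2,p$. Let $\iota:\ell_2\to\ell_p$ be the inclusion. Then $T=j_p\iota P_2$ factors through both spaces, so $T\in J$. Both $Tj_2$ and $P_pT$ are noncompact, and Lemma 2.1(d) proves the claim.

Since $I\notin J$, the claim shows that $X$ is not isomorphic to $\ell_2$. So $X$ contains a complemented copy of $\ell_p$. Hence $j_pG\in J$ and $Gy_\alpha\to0$. To contradict Proposition 3.1, it remains to show that $\omega(y_\alpha)\to0$.

We may assume $V\ne\{0\}$. By [KP] there are then $j:\ell_2\to X$ and $P:X\to\ell_2$ with $Pj=I$ and $\|j\|\le1$. Put $u_m=je_m$. After passing to a subsequence of the basis, we may assume that $|u_m|^2\to v_0$ weakly in $L_s$.

The inclusion $X\to L_2\cong\ell_2$ followed by $j$ belongs to $J$, so $\|y_\alpha\|_2\to0$. Thus $|y_\alpha|^{p-2}$ tends to zero in measure and is bounded in $L_s^*$. It follows that
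$$\int|y_\alpha|^{p-2}v_0\to0.\tag{9}$$

The set $V$ is separable and metrizable in the weak topology. Enumerate a dense subset, listing each element infinitely often. A gliding hump argument then gives a sequence $(x_m)$ in $B_X$ with two properties:

- every $v\in V$ is the weak limit of a subsequence of $(|x_m|^2)$;
- $\|x_m-(E_{l_m}-E_{l_{m-1}})x_m\|\le2^{-m}$ for some increasing sequence $(l_m)$.

By (2), the assignment $Ae_m=x_m$ defines a bounded operator $A:\ell_2\to X$. Choose $\kappa>0$ so that $S=\kappa AP$ is a contraction. Then $S\in J$ and $Su_m=\kappa x_m$.

Fix $\tau\in(0,1]$. Lemma 2.1(c), with $R=jP$, gives
$$\|y_\alpha\pm\kappa\tau x_m\|\le\|y_\alpha\pm\tau u_m\|+o(1)$$
uniformly in $m$. Take $p$-th powers and average over the sign. By (3) and (4),
$$s\kappa^2\tau^2\int|y_\alpha|^{p-2}|x_m|^2\le C\tau^2\int|y_\alpha|^{p-2}|u_m|^2+C\tau^p+o(1),$$
again uniformly in $m$. For fixed $\alpha$, let $m\to\infty$ along the subsequence associated with each $v\in V$. We obtain
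$$s\kappa^2\tau^2\,\omega(y_\alpha)\le C\tau^2\int|y_\alpha|^{p-2}v_0+C\tau^p+o(1).$$
By (9), $\limsup\omega(y_\alpha)\le C\kappa^{-2}\tau^{p-2}$. Letting $\tau\to0$ gives the contradiction and proves the first assertion.

For the second assertion we use the main theorem of [KW2]. For separable $X$, it says that $K(X)$ is an M-ideal if and only if $X$ contains no copy of $\ell_1$, has the metric compact approximation property, and has property (M). Property (M) means that, for each weakly null sequence $(y_i)$, the number $\limsup\|x+y_i\|$ depends only on $\|x\|$. The space $\ell_2$ satisfies all three conditions.

Suppose $X$ contains no copy of $\ell_2$. By [KP], weakly null sequences in $X$ tend to zero in measure. Hence $\limsup\|x+y_i\|^p=\|x\|^p+\limsup\|y_i\|^p$, and $X$ has (M).

It remains to show that if $X$ contains $\ell_2$ and has (M), then $X$ is isometrically a Hilbert space. By [KP], $X$ contains a normalized weakly null sequence $(y_i)$ with $\inf\|y_i\|_2>0$. Pass to a subsequence such that $\lim\|y_i+x\|$ exists for all $x\in X$ and $|y_i|^{p-2}\to g$ weakly in $L_s^*$. Then $g\ne0$, because $(y_i)$ does not tend to zero in measure.

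Average over the scalars $\zeta$ with $\zeta^4=1$. Taylor's formula gives, uniformly in $i$,
$$\operatorname{Ave}_\zeta\|y_i+\tau\zeta x\|^p=1+c_p\tau^2\int|y_i|^{p-2}|x|^2+o(\tau^2),$$
where $c_p=p(p-1)/2$ for real scalars and $c_p=p^2/4$ for complex scalars. By (M), the integral $\int g|x|^2$ depends only on $\|x\|$. So it equals $\lambda\|x\|^2$ for some constant $\lambda$. Since $g$ vanishes outside the union of the supports of the $y_i$, some $\int g|y_i|^2$ is positive. Thus $\lambda>0$, and the norm of $X$ is Hilbertian. ∎

## 4. Proof of Theorem C

We construct $E$ from its entropy function, a device used by Kalton [K] and by Odell and Schlumprecht [OS]. The entropy function will be that of $\ell_r$ plus an alternating series. The terms of the series come from a Tsirelson-type norming set (compare [FJ]).

### Entropy functions

Let $\mathcal P$ be the set of finitely supported probability vectors on $\mathbb N$. For $u\in\mathcal P$ and $x\in c_{00}^+$ put
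$$\langle u,\log x\rangle=\sum_{u(i)>0}u(i)\log x(i)\in[-\infty,\infty),\qquad\Lambda(u)=\langle u,\log u\rangle .$$
The function $\Lambda$ is convex.

Let $u=\sum t_ju_j$ be a convex combination in $\mathcal P$, and let $x=(\sum x_j^\rho)^{1/\rho}$ with $\rho>0$. The log-sum inequality, applied in each coordinate, gives
$$\langle u,\log x\rangle-\frac{\Lambda(u)}\rho\ \ge\ \sum_jt_j\Big(\langle u_j,\log x_j\rangle-\frac{\Lambda(u_j)}\rho-\frac{\log t_j}\rho\Big).\tag{10}$$
Terms with $t_j=0$ are omitted. Equality holds if $\operatorname{supp}u\subset\operatorname{supp}x$ and $t_ju_j=ux_j^\rho/x^\rho$ for all $j$.

For $\mathcal N\subset c_{00}^+$ and $q\in\mathbb N$, let $\mathcal N_q$ be the set of $g\in c_{00}^+$ such that $g^q\le\sum\mu_if_i^q$ for some finite convex combination with $f_i\in\mathcal N$. These sets increase with $q$. If $q\le n$, then $\mathcal N_n$ is closed under $q$-convex combinations $(\sum\mu_ig_i^q)^{1/q}$.

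Now let $\mathcal N$ be the smallest set that contains the vectors $e_i$ and satisfies
$$\tfrac12\,1_{[n,\infty)}\,g\in\mathcal N\qquad(n\in\mathbb N,\ g\in\mathcal N_n).\tag{11}$$
Every element of $\mathcal N$ is some $e_i$ or has the form (11), and its entries are at most 1. Define
$$\Psi_q(u)=\sup_{g\in\mathcal N_q}\langle u,\log g\rangle .$$
These functions have the following properties.

- We have $\Lambda/q\le\Psi_q\le\Psi_{q+1}\le0$, because $u^{1/q}\in\mathcal N_q$.
- The function $\Psi_q$ is convex.
- The function $\Psi_q-\Lambda/q$ is concave. To see this, use (10) with $\rho=q$ and $x_j=t_j^{1/q}g_j$, where $g_j\in\mathcal N_q$.
- If $u$ is supported in $[q,\infty)$, then (11) gives
$$\Psi_q(u)\le\Psi_1(u)+\log2.\tag{12}$$

Given disjointly supported $w_1,\dots,w_L\in\mathcal P$ with average $\bar w$, define the *defect* of a function $F$ on $\mathcal P$ by
$$D(F)=\frac1L\sum_jF(w_j)-F(\bar w).$$
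Then $D(\Lambda)=\log L$, so
$$0\le D(\Psi_q)\le\frac{\log L}q.\tag{13}$$
If $L=2^n$ and all $w_j$ are supported in $[n,\infty)$, then also
$$D(\Psi_q)\le\log4\qquad(q\le n).\tag{14}$$
Indeed, for $g_1,\dots,g_L\in\mathcal N_q$, the vector $\frac121_{[n,\infty)}(L^{-1}\sum g_j^n)^{1/n}$ belongs to $\mathcal N$ and dominates each $g_j/4$ on $[n,\infty)$.

The next lemma gives a lower bound for the defect on every block sequence.

**Lemma 4.1.** *Let $(u_i)$ be a sequence in $\mathcal P$ with successive supports. For every sufficiently large $q$ there are $L=2^q$ distinct terms of the sequence, supported in $[q,\infty)$, for which $D(\Psi_q)\ge1/2$.*

**Proof.** By (12), we may pass to a subsequence along which
$$\psi(q)=\lim_i\big(\Psi_q(u_i)-\Psi_1(u_i)\big)\in[0,\log2]$$
exists for every $q$. The function $\psi$ is nondecreasing. Let $q\ge10$ be so large that $\sup\psi-\psi(q)<1/10$.

Put $n_0=q$. Choose successively terms $w_1,\dots,w_L$ and integers $n_j$ such that $w_j$ is supported in $I_j=(n_{j-1},n_j]$ and
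$$\Psi_{n_{j-1}}(w_j)\le\Psi_q(w_j)+1/10 .$$

For each $f\in\mathcal N$ we have $f1_{I_j}\in\frac12\mathcal N_{n_{j-1}}$ for all $j$, with at most one exception. This is clear for $f=e_i$. For $f$ as in (11), it holds when $n\le n_{j-1}$ and also when $n>n_j$. So an exception requires $n\in I_j$.

Let $g\in\mathcal N_q$, with $g^q\le\sum\mu_if_i^q$. Let $t_j$ be the total weight of those $f_i$ whose exceptional index is $j$. Then $\sum t_j\le1$. Since $\mathcal N_{n_{j-1}}$ is solid, contains $\mathcal N$, and is closed under $q$-convex combinations,
$$g1_{I_j}\in(t_j+2^{-q})^{1/q}\,\mathcal N_{n_{j-1}} .$$
By Jensen's inequality, $L^{-1}\sum_j\log(t_j+2^{-q})\le\log2^{1-q}$. Hence
$$\langle\bar w,\log g\rangle\le\frac1L\sum_j\Psi_q(w_j)+\frac1{10}-\Big(1-\frac1q\Big)\log2 .$$
Taking the supremum over $g$ gives $D(\Psi_q)\ge0.9\log2-0.1>1/2$. ∎

### The space $E$

Choose integers $q_1<q_2<\cdots$ increasing so fast that
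$$\sum_k\frac{10^k}{q_k}\le\min\Big(\frac1a-\frac1r,\ \frac1r-\frac1b\Big),\qquad q_k\sum_{l>k}\frac{10^l}{q_l}\le1\quad\text{for all }k.$$
Put
$$\Delta=\sum_k(-1)^k10^k\Psi_{q_k},\qquad\Phi=\frac\Lambda r+\Delta .$$
The series converges because $|\Psi_q|\le|\Lambda|/q$. The functions $\Lambda/q\pm\Psi_q$ are convex. It follows that $\Phi-\Lambda/b$ is convex and $\Phi-\Lambda/a$ is concave. Also $\Lambda/a\le\Phi\le\Lambda/b$.

Apply Lemma 4.1 with $q=q_k$. Use (14) for the terms of $\Delta$ with $l<k$ and (13) for those with $l>k$. For every sequence in $\mathcal P$ with successive supports and every large $k$, we obtain a finite subfamily with
$$(-1)^kD(\Delta)\ \ge\ \frac{10^k}2-\frac{10^k}9\log4-1\ \ge\ \frac{10^k}3-1.\tag{15}$$
Thus on every such sequence, $D(\Delta)$ is unbounded both above and below.

For $x\in c_{00}$ define
$$\log\|x\|_E=\sup_{u\in\mathcal P}\big(\langle u,\log|x|\rangle-\Phi(u)\big).$$
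The functional $\|\cdot\|_E$ is finite, homogeneous, monotone in $|x|$, and at least $\|x\|_\infty$. We claim that
$$\Big\|\big(\textstyle\sum|x_j|^a\big)^{1/a}\Big\|_E\le\big(\sum\|x_j\|_E^a\big)^{1/a},\qquad\Big\|\big(\sum|x_j|^b\big)^{1/b}\Big\|_E\ge\big(\sum\|x_j\|_E^b\big)^{1/b}.\tag{16}$$
Both inequalities use the identity
$$\max_{t}\sum_jt_j\Big(\log\lambda_j-\frac{\log t_j}{\rho}\Big)=\frac1\rho\log\sum_j\lambda_j^\rho,$$
where $t$ ranges over probability vectors.

For the first, let $x=(\sum|x_j|^a)^{1/a}$ and let $u\in\mathcal P$ be supported in $\operatorname{supp}x$. Decompose $u$ as in the equality case of (10). Concavity of $\Phi-\Lambda/a$ gives
$$\langle u,\log x\rangle-\Phi(u)\le\sum_jt_j\Big(\langle u_j,\log|x_j|\rangle-\Phi(u_j)-\frac{\log t_j}a\Big).$$
For the second, (10) and convexity of $\Phi-\Lambda/b$ give the reverse inequality, with $b$ in place of $a$, for arbitrary $u_j$ and $t_j$. Taking suprema proves (16).

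Since $a>1$, the first inequality in (16) shows that the unit ball is convex. So $\|\cdot\|_E$ is a norm. Let $E$ be the completion. It is an $a$-convex, $b$-concave lattice with 1-unconditional basis $(e_i)$.

By [LT, II, 1.f.1], such a real lattice has an equivalent lattice norm that is uniformly convex and uniformly smooth. Both properties pass to the complexification $E(\ell_2^2)$ [Day]. In particular, $E$ is reflexive. Compactness is unaffected by renorming, so we keep the norm $\|\cdot\|_E$ for the next two arguments.

**Every operator $\ell_r\to E$ is compact.** Otherwise a gliding hump argument gives a normalized block sequence $(x_i)$ in $E$ and a constant $M$ such that
$$\Big\|\sum_{i\in F}x_i\Big\|_E\le M|F|^{1/r}\quad\text{for all finite }F.$$
We may assume $x_i\ge0$. Choose $u_i\in\mathcal P$ with $\langle u_i,\log x_i\rangle-\Phi(u_i)\ge-1$. Then $\operatorname{supp}u_i\subset\operatorname{supp}x_i$. Testing the norm against the average of $(u_i)_{i\in F}$ gives
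$$\log\Big\|\sum_{i\in F}x_i\Big\|_E\ge D(\Phi)-1=\frac{\log|F|}r+D(\Delta)-1 .$$
So $D(\Delta)\le1+\log M$ for all $F$. This contradicts (15) for large even $k$.

**Every operator $E\to\ell_r$ is compact.** Otherwise, the same gliding hump argument applied to the adjoint gives a normalized block sequence $f_i\ge0$ in $E^*$ with
$$\Big\|\sum_{i\in F}f_i\Big\|\le M|F|^{1-1/r}\quad\text{for all finite }F.$$
Choose $x_i\ge0$, supported in $\operatorname{supp}f_i$, with $\|x_i\|_E=f_i(x_i)=1$. The pointwise product $u_i=f_ix_i$ belongs to $\mathcal P$, and $\langle u_i,\log x_i\rangle\le\Phi(u_i)$.

Let $\bar u$ be the average of $(u_i)_{i\in F}$. It lies in the relative interior of the simplex on $\operatorname{supp}\bar u$. On that simplex, the convex function $\Phi$ has an affine minorant touching it at $\bar u$. Write this minorant as $\langle\,\cdot\,,\log x\rangle$ with $\operatorname{supp}x=\operatorname{supp}\bar u$. Then $\|x\|_E=1$ and $\langle\bar u,\log x\rangle=\Phi(\bar u)$.

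For $i\in F$, Jensen's inequality gives
$$\log f_i(x)\ge\langle u_i,\log x\rangle-\langle u_i,\log x_i\rangle\ge\langle u_i,\log x\rangle-\Phi(u_i).$$
Averaging over $F$ and using Jensen's inequality again, we get
$$\log M-\frac{\log|F|}r\ \ge\ \log\Big(\frac1{|F|}\sum_{i\in F}f_i(x)\Big)\ \ge\ -D(\Phi)=-\frac{\log|F|}r-D(\Delta).$$
So $D(\Delta)\ge-\log M$ for all $F$. This contradicts (15) for large odd $k$.

### The M-ideal

Give $E$ its uniformly convex and uniformly smooth lattice norm, and put $X=E\oplus_r\ell_r$. This space is separable, uniformly convex and uniformly smooth.

Write operators on $X$ as $2\times2$ matrices. We have just shown that their off-diagonal entries are always compact. Let
$$J=\{T\in L(X):\ T_{22}\in K(\ell_r)\}.$$
This closed subspace contains $K(X)$ and the noncompact projection onto $E$, but it does not contain $I$.

Let $Q_n$ be the projection of $X$ onto the coordinates of $\ell_r$ beyond $n$. Then $T-Q_nTQ_n\in J$ for every $T\in L(X)$. Each $S\in J$ is the sum of $S_{11}\oplus0$ and a compact operator. Since $Q_n\to0$ and $Q_n^*\to0$ strongly, we have $\|Q_nS\|+\|SQ_n\|\to0$. By Lemma 2.2, $J$ is an M-ideal. ∎
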